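# The Round–Query Tradeoff for Forbidden Order Patterns via Ramsey Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much each round of adaptivity helps when testing whether a sequence $f:[n]\to\mathbb R$ avoids a fixed order pattern. For the pattern $(1,3,2)$, Ben-Eliezer and Canonne showed that the $r$-round query complexity lies between $\Omega(n^{1/2^{r+3}})$ and $\tilde O(n^{1/(r+1)})$, and conjectured that its exponent is $1/(2r+O(1))$. We prove this conjecture: the exponent is exactly $1/(2r)$.

More generally, we determine the exponent for every finite family $\mathcal F$ of patterns and every number of rounds. The $r$-round query complexity is $n^{(1-1/c)/r\pm o(1)}$, where $c=c(\mathcal F)$ is an explicit integer. The upper bound has one-sided error, and the lower bound allows two-sided error. Consequently, every non-monotone pattern separates $r$ rounds from $r+1$ rounds by a polynomial factor, for all fixed $r$.

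Our tester builds on the Ramsey-theoretic method that Diakonikolas, Kane and Liu introduced for testing closeness of multivariate distributions.

## 1 Introduction

**Background and Motivation.** A *copy* of a permutation $\pi$ of $[\ell]$ in $f:[n]\to\mathbb R$ is a tuple $i_1<\dots<i_\ell$ such that $f(i_a)<f(i_{a'})$ whenever $\pi(a)<\pi(a')$. Given a finite nonempty family $\mathcal F$ of permutations, each of length between $2$ and $k$, we say that $f$ is *$\mathcal F$-free* if it has no copy of any of them. It is *$\epsilon$-far* if at least $\epsilon n$ entries must be changed to make it $\mathcal F$-free. An $\epsilon$-tester queries entries of $f$ and distinguishes these cases with probability $2/3$. The family $\{(2,1)\}$ gives monotonicity testing.

Newman, Rabinovich, Rajendraprasad and Sohler [NRRS19] introduced this problem. Monotone patterns can be tested with polylogarithmically many non-adaptive queries [NRRS19, BCLW19], and with $O(\log n)$ adaptive ones [BLW22]. For other patterns adaptivity matters far more. Non-adaptive one-sided testers need $\Omega(\sqrt n)$ queries [NRRS19], and the hardest patterns of length $k$ need $\Theta(n^{1-1/(k-1)})$ [BC18]. In contrast, Newman and Varma [NV24] gave a fully adaptive tester with $n^{o(1)}$ queries for every pattern. See [CMV26] for a recent account.

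**Testing in Few Rounds.** An *$r$-round* tester submits its queries in $r$ batches, each depending only on the answers to earlier batches. Canonne and Gur [CG17] showed that for each $r$ some property is much easier to test in $r+1$ rounds than in $r$. They asked whether a single natural property exhibits a whole hierarchy.

Ben-Eliezer and Canonne [BC18] showed that $(1,3,2)$-freeness does. They proved that $r$ rounds need $\Omega(n^{1/2^{r+3}})$ queries and that $\tilde O(n^{1/(r+1)})$ queries suffice. This separates $r$ rounds from $2^{r+3}$ rounds. They raised the question of separating $r$ from $r+1$, and conjectured that the true complexity is $\tilde\Theta(n^{1/(2r+O(1))})$. We know of no later improvement, and of no analysis of the tradeoff for longer patterns. This leads to our question:

> *What is the query complexity of testing $\mathcal F$-freeness in $r$ rounds?*

The answer involves the following sequences, which generalize the signed partitions of [BC18].

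**Definition 1.1 (Blow-up).** Let $\pi$ have length $\ell$, and call the indices $a\in[\ell]$ its *legs*. A *scheme* for $\pi$ consists of:

- a partition of the legs into intervals, called *columns*, each with a sign $\pm1$;
- a partition of the values into intervals, called *bands*, each with a sign $\pm1$. A band with a single value may also have sign $0$.

Number the columns and the bands in increasing order. Let $\mathrm{col}(a),\sigma(a)$ be the number and sign of the column containing $a$. Let $\mathrm{band}(a),\tau(a)$ be those of the band containing $\pi(a)$. The *$N$-fold blow-up* has entries $(t,a)\in[N]\times[\ell]$. Their positions and their values are ordered lexicographically by

$$(\mathrm{col}(a),\ \sigma(a)t,\ a)\qquad\text{and}\qquad(\mathrm{band}(a),\ \tau(a)t,\ \pi(a)),$$

respectively. The entries with a given $t$ form a *layer*, which is a copy of $\pi$.

**Definition 1.2 (Width).** The *width* of a copy in a blow-up is the largest number of columns that it meets within one layer. The width of a scheme is the smallest width of a copy of any member of $\mathcal F$ in its $k$-fold blow-up. Let $c(\mathcal F)$ be the largest width of a scheme for a member of $\mathcal F$.

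A copy meets at most $k$ layers, so taking more than $k$ layers does not change the width of a scheme. As an example, give $(1,3,2)$ the columns $\{1,2\},\{3\}$ with signs $-1,+1$, and one band with sign $+1$. The 3-fold blow-up is $(7,9,4,6,1,3,2,5,8)$. Its only copies of $(1,3,2)$ are the layers, so this scheme has width 2.

### 1.1 Our Results

**Theorem 1.3 (Main Result).** *Fix $\mathcal F$ and let $c=c(\mathcal F)$. For every $r\ge1$ and $\epsilon\in(0,1)$, there is an $r$-round $\epsilon$-tester for $\mathcal F$-freeness with one-sided error that makes*

$$n^{(1-1/c)/r}\cdot(\epsilon^{-1}\log n)^{O(\log^{2/3}n)}$$

*queries. Moreover, if $c\ge 2$, there is $\epsilon_0>0$ depending only on $\mathcal F$ such that every $r$-round $\epsilon_0$-tester, even with two-sided error, makes at least*

$$\max\Big\{\,n^{(1-1/c)/r}\cdot(\log n)^{-O(\sqrt{\log n})},\ \ \Omega\big(n^{1/(2r)}/r\big)\Big\}$$

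*queries. The implied constants depend only on $\mathcal F$.*

**Discussion.** The theorem says that $r$ rounds divide the one-round exponent by exactly $r$. We have $c(\{(1,3,2)\})=2$, which gives the exponent $1/(2r)$ and confirms the conjecture of [BC18]. Every non-monotone pattern has $c\ge2$, and so gives a strict hierarchy with one level per round (Section 2.4).

The second lower bound also shows that, for a non-monotone pattern, polylogarithmically many queries require $\Omega(\log n/\log\log n)$ rounds. The bound of [BC18] gave $\Omega(\log\log n)$ rounds for $(1,3,2)$. We stress that our upper and lower bounds match up to a factor $n^{o(1)}$, and not up to a polylogarithmic factor.

### 1.2 Overview of Techniques

**The Tester.** Diakonikolas, Kane and Liu [DKL23] showed that, for any distribution on $\mathbb R^d$, the box spanned by two samples carries constant mass in expectation. Their proof turns a Ramsey-type theorem about boundedly many points, De Bruijn's form of the Erdős–Szekeres theorem, into a statement about a constant fraction of an arbitrary measure. They then search for such boxes on a dyadic grid defined by samples.

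We apply this idea to copies of a pattern, viewed as points of $\mathbb R^{2\ell}$. Every large family of disjoint copies has constant-fraction subfamilies that are arranged like the layers of a blow-up. By the definition of $c$, a forbidden pattern can then be reassembled from independent pieces, each lying in at most $c$ intervals.

The tester zooms in on these pieces. When each interval is cut into $R$ parts, a piece has about $R$ possible continuations. If each part is kept with probability about $R^{-1/c}$, some continuation is kept entirely. The parts to keep can be chosen before seeing $f$, so one round can prepare many steps of zooming. Shrinking the intervals by a factor $n^{1/r}$ in this way costs about $n^{(1-1/c)/r}$ queries. After the round, the sorted order of the samples tells the tester which of the kept parts belong together.

Following [NV24], we use the Marcus–Tardos theorem to bound the number of occupied grid cells. Our Ramsey lemma is also related to the same-type lemma of Bárány and Valtr [BV98] and to the block-monotone sequences of Suk and Zeng [SZ21].

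**Query Complexity Lower Bound.** We start from a blow-up of width $c$. As in [DKL23], we use a gadget whose small views are uninformative: a layer reveals nothing until it is queried in $c$ columns. We arrange the layers as the leaves of a tree, and shift every column independently at every node. Each query then follows a root-to-leaf path.

Our potential is the total overlap among $c$ such paths. Measured in bits, it grows by roughly $c\log q$ at most in a round of $q$ queries, and it must reach about $(c-1)\log n$.

### 1.3 Basic Notation

Logarithms are in base 2, $n$ is sufficiently large, and $c=c(\mathcal F)\le k$. For a copy $z$, we write $z(a)$ for the position of its $a$-th leg. We often call positions *points*.

A copy has distinct values, so repeating an entry consecutively does not create a forbidden pattern. Hence, if deleting $u$ entries makes $f$ $\mathcal F$-free, then so does overwriting them with neighboring values. Conversely, a sequence with $u$ disjoint copies needs at least $u$ changes.

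### 1.4 Organization

Section 2 presents the tester and the consequences for specific patterns. Section 3 proves the lower bound. Section 4 lists open problems.

## 2 Pattern Freeness Testing Algorithm

### 2.1 The Tester and its Analysis

By repeating the last entry and halving $\epsilon$, we may assume $n=2^L$. We first extract a well-behaved family of copies. We then define the structure that the tester tracks, and finally give the tester.

**A Regular Family of Copies.** Define the mid-rank

$$y(i)=|\{j:f(j)<f(i)\}|+\tfrac12|\{j:f(j)=f(i)\}|.$$

For a *level* $s\in\{0,\dots,L\}$, put $w_s=2^{L-s}$. The level-$s$ *strips* are the $2^s$ dyadic intervals of $w_s$ positions. The level-$s$ *rows* are the $2^s$ sets $\{i: y(i)\in[uw_s,(u+1)w_s)\}$. A *cell* is the intersection of a strip and a row. Rows and cells are used only in the analysis.

A row is *mixed* if it contains two distinct values. The mid-ranks of its extreme values differ by at least half its size, so a mixed row has at most $2w_s$ points. In particular, no level-$L$ row is mixed.

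**Fact 2.1 ([MT04]).** *For every permutation $\pi$ there is $C_0$ such that every $N\times N$ zero-one matrix with more than $C_0N$ ones has ones in distinct rows and columns arranged as $\pi$.*

**Lemma 2.2.** *There is $\Delta=(L/\epsilon)^{O(1)}$, with $\Delta\ge4$, such that for every $\epsilon$-far $f$ there are $\pi\in\mathcal F$, a level $s^*\ge1$, and a family $M$ of at least $n/\Delta$ disjoint copies of $\pi$ with the following properties.*

1. *At each level, the pairs of legs that share a strip, and those that share a row, are the same for all copies in $M$. At level $s^*$ no two legs share either.*
2. *At each level $s\le s^*$, every strip and every mixed row contains at most $\Delta$ cells occupied by $M$.*

*Proof.* Call a copy *visible* at level $s$ if its points lie in distinct strips and distinct rows. Set $P_0=[n]$. For $s=1,\dots,L$, let $M_s$ be a maximal family of disjoint forbidden copies in $P_{s-1}$ that are visible at level $s$. Delete their points to obtain $P_s$. Since $P_s$ has no copy visible at level $s$, Fact 2.1 shows that it occupies at most $C_02^s$ cells of that level, where $C_0\ge1$ depends only on $\mathcal F$.

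Every copy is visible at level $L$, so $P_L$ is $\mathcal F$-free. Hence $|M_{s^*}|\ge\epsilon n/(kL)$ for some $s^*$. The points of $M_{s^*}$ lie in $P_s$ for all $s<s^*$, and each cell splits into four at the next level. So they occupy at most $2C_02^s$ cells at every level $s\le s^*$.

Classify the copies in $M_{s^*}$ by their pattern and by the levels at which legs adjacent in position, or in value, first lie in different strips, or rows. There are at most $|\mathcal F|L^{2k}$ classes. The largest class satisfies (1).

Discard from this class every copy that meets, at some level $s\le s^*$, a strip or mixed row with more than $\Delta$ cells occupied by $M_{s^*}$. At each level these strips and rows contain at most $(2C_02^s/\Delta)\cdot3w_s=6C_0n/\Delta$ points. If $\Delta$ is a large constant times $L^{2k+2}/\epsilon$, at least half of the class remains, and this is at least $n/\Delta$ copies. ∎

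Fix $\pi$, $s^*$ and $M$ as in the lemma. A *breakpoint* is a level $e$ at which the sharing relations in (1) differ from those at level $e-1$. There are at most $2k$ breakpoints. A set of legs is *connected* at level $s$ if it is connected in the graph that joins legs sharing a strip or a row.

**Reassembling Copies.** The tester tracks a way of building a forbidden pattern from independently chosen pieces of copies in $M$.

**Definition 2.3 (Frame).** A *frame at level $s$* consists of a pattern $\rho\in\mathcal F$ and a partition of its legs into *groups*. Each group $G$ has an injection $\phi_G$ into the legs of $\pi$ and a nonempty family $M_G\subseteq M$. We require:

- **(F1)** For every choice of one $z_G\in M_G$ per group, the points $z_G(\phi_G(a))$, $a\in G$, form a copy of $\rho$, with $z_G(\phi_G(a))$ as its $a$-th leg.
- **(F2)** For each $a\in G$, the level-$s$ cell containing $z(\phi_G(a))$ is the same for all $z\in M_G$.

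The *strips of the frame* are the strips of these cells. Its *density* is $\min_G|M_G|/w_s$. The frame is *tight* if, for every group, the legs $\phi_G(G)$ are connected at level $s$ and occupy at most $c$ strips.

The next statement is the Ramsey-theoretic step. We prove it in Section 2.2.

**Proposition 2.4 (Regrouping).** *There is $C_1=C_1(k)$ with the following property. Suppose a frame at level $s$ has density $\delta\ge C_1/w_s$. Then there is a tight frame at level $s$, of density at least $\delta/C_1$, whose strips are among those of the given frame.*

**The Algorithm.** Set

$$h=\lceil L^{2/3}\rceil,\qquad m_0=\lceil L/h\rceil+4k+1,\qquad \delta_j=\Delta^{-1}(2C_1\Delta^k)^{-j}.$$

Let $K$ be the least power of two that is at least $C_2L/\delta_{m_0}$, for a large constant $C_2$. Thus $K=(L/\epsilon)^{O(m_0)}$. If $K\ge n$ we query all of $f$, so assume $K<n$.

We describe one run as a sequential procedure, and afterwards show that it needs only $r$ rounds.

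**Algorithm 1 (One run).** The input is a level $T$ with $1\le T\le L-\log K$, and a set $E\subseteq[L]$ of at most $2k$ levels.

1. Let $0=s_0<\dots<s_m=T$ list the levels in $[0,T]$ that are multiples of $h$, equal to $T$, or of the form $e$ or $e-1$ with $e\in E$. Set $A_0=\{[n]\}$.
2. For $j=0,\dots,m-1$, put $R_j=2^{s_{j+1}-s_j}$ and $p_j=\min\{1,KR_j^{-1/c}\}$. The *children* of a level-$s_j$ strip are the level-$s_{j+1}$ strips inside it.
   - (a) Mark each child of a strip in $A_j$ independently with probability $p_j$.
   - (b) If $s_{j+1}\in E$, let $A_{j+1}$ consist of all these children, and skip (c) and (d).
   - (c) Query $K$ independent uniform positions in every child, marked or not. Sort all these samples by value, breaking ties by position. *Link* two children if they have samples at most $12K$ places apart.
   - (d) Make $k$ independent picks. In each, choose $d\in[c]$ uniformly, and then choose uniformly a set of $d$ marked children that is connected in the link graph, if one exists. Let $A_{j+1}$ be the union of the picks.
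3. Query each position of each strip in $A_m$ independently with probability $K/w_T$.

We have $m\le m_0$ and $R_j\le2^h$. In case (b), $R_j=2$ and $p_j=1$. So $A_{j+1}$ always consists of marked strips, and $|A_j|\le k':=k^24^k$.

**Lemma 2.5.** *Algorithm 1 can be executed in $r$ rounds with $K^{O(m_0)}\,2^h\,n^{(1-1/c)/r}$ queries in expectation.*

*Proof.* Draw the marks and sample positions for all strips in advance, since they do not depend on $f$. Assign step $j$ to round $\lfloor rs_j/L\rfloor+1$.

Consider a round whose first step is $j_0$. The set $A_{j_0}$ is known when the round starts. Call a strip *reachable* if it belongs to $A_{j_0}$ or is a marked child of a reachable strip. For each step $j$ of the round, query the samples in all children of all reachable level-$s_j$ strips. If $j=m-1$, also make the queries of line 3 in all these children. Every strip of $A_j$ is reachable, so the answers suffice to execute all steps of the round.

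The marks used in this round are independent of $A_{j_0}$, and $s_j-s_{j_0}<L/r$. The expected number of reachable level-$s_j$ strips is therefore at most

$$k'\prod_{i=j_0}^{j-1}p_iR_i\le k'K^{m}\,2^{(s_j-s_{j_0})(1-1/c)}\le k'K^m\,n^{(1-1/c)/r}.$$

Each has at most $2^h$ children, and each child receives at most $2K$ queries in expectation. Sum over $j$. ∎

Call the input of a run *correct* if $T=\min\{s^*,L-\log K\}$ and $E$ is the set of breakpoints. Call $A_j$ *good* if it contains the strips of a tight frame at level $s_j$ of density at least $\delta_j$. We prove the following in Section 2.3.

**Lemma 2.6 (One Step).** *Suppose the input is correct. Conditioned on any outcome of the earlier steps in which $A_j$ is good, $A_{j+1}$ is good with probability at least $K^{-O(1)}$.*

*Proof of the Upper Bound in Theorem 1.3.* The tester executes $K^{O(m_0)}$ independent runs in parallel for each of the at most $(L+1)^{2k+1}$ inputs. It rejects only if the queried entries contain a forbidden copy, so its error is one-sided.

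Let $f$ be $\epsilon$-far, and consider a run with the correct input. The set $A_0$ is good: take $\rho=\pi$, a single group, and the family $M$. By Lemma 2.6, $A_m$ is good with probability at least $K^{-O(m_0)}$. Suppose this happens.

- If $T=L-\log K$, line 3 queries the strips of the frame entirely, and (F1) gives a copy.
- If $T=s^*$, no two legs share a strip or row, so every group of the tight frame is a single leg. Its family supplies at least $\delta_mw_T$ positions in a strip of $A_m$. Line 3 hits one of them for every group with probability at least $1-ke^{-\delta_mK}\ge1/2$, and (F1) again gives a copy.

Thus some run finds a copy with probability at least $9/10$. By Lemma 2.5, the expected total number of queries is at most $n^{(1-1/c)/r}$ times

$$K^{O(m_0)}2^h=(L/\epsilon)^{O(m_0^2)}2^h=(L/\epsilon)^{O(L^{2/3})}.$$

We stop and accept if the number of queries would exceed ten times this bound. By Markov's inequality, this costs at most $1/10$ in the rejection probability. ∎

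### 2.2 Proof of Proposition 2.4

We first show that blow-ups appear with constant density in every family of disjoint copies.

**Lemma 2.7.** *There is $C_1=C_1(k)$ with the following property. Let $\mathcal Z$ be a family of at least $C_1$ disjoint copies of $\rho\in\mathcal F$. Then there are a scheme for $\rho$ and disjoint subfamilies $\mathcal Z_1,\dots,\mathcal Z_k$, each of size at least $|\mathcal Z|/C_1$, such that for all choices $Z_t\in\mathcal Z_t$ the points $Z_t(a)$ compare, in position and in value, exactly as the entries $(t,a)$ of the $k$-fold blow-up.*

*Proof.* Any two finite multisets $X,Y$ of reals have sub-multisets, of at least a quarter of their sizes, between which the comparison ($<$, $=$ or $>$) is constant. To see this, let $v$ be a median of $X$. If a quarter of $Y$ lies above $v$, pair it with the part of $X$ that is at most $v$. Argue symmetrically if a quarter lies below $v$. Otherwise half of $Y$ equals $v$, and we pair it with the largest of the parts of $X$ below, at, and above $v$.

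Split $\mathcal Z$ into a large constant number of nearly equal subfamilies. Apply the observation once for every pair of subfamilies, every ordered pair of legs, and each of the two coordinates (position and value). Each subfamily keeps a constant fraction of its members. Now all comparisons between members of two different subfamilies are determined by the subfamilies and the legs.

Color each pair of subfamilies by this list of comparisons. By Ramsey's theorem there is a monochromatic sequence $\mathcal Z_1,\dots,\mathcal Z_{\max(k,3)}$. It remains to recognize a scheme.

Fix a coordinate, and relabel the legs in increasing order of that coordinate. Let $x_{t,a}$ be the coordinate of $Z_t(a)$. For $t<t'$, the comparison of $x_{t,a}$ with $x_{t',a'}$ depends only on $(a,a')$. Let the *direction* of $a$ be the sign of $x_{2,a}-x_{1,a}$. For $a<a'$, write $a\sim a'$ if $x_{t,a'}\le x_{t',a}$ for some $t\ne t'$.

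Suppose this inequality holds with $t<t'$. Then it holds for all $t<t'$, and

$$x_{t,a}<x_{t,a'}\le x_{t',a}<x_{t',a'}.$$

So both directions are $+1$. Moreover $x_{1,a'}\le x_{2,a}<x_{3,a}$, so the inequality is always strict. The case $t>t'$ is symmetric, with both directions $-1$.

Now let $a<a'<a''$. If $a\sim a''$, then $a\sim a'$ and $a'\sim a''$, directly from the definition. Conversely, if $a\sim a'\sim a''$, the three directions agree. When they are $+1$ we have $x_{1,a''}<x_{2,a'}<x_{3,a}$, so $a\sim a''$. The other sign is symmetric.

Thus $\sim$ partitions the legs into intervals, each with a common direction. Different intervals are completely separated, and within an interval the order is lexicographic in $(\text{direction}\cdot t,\ a)$. Direction $0$ occurs only for a single leg, and never for positions, because the copies are disjoint. These intervals and directions are the columns, bands and signs of the required scheme. ∎

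*Proof of Proposition 2.4.* Let $\rho$ be the pattern of the frame, and put $u=\min_G|M_G|\ge C_1$. Choose distinct members $z_G^1,\dots,z_G^u$ of each $M_G$. Let $Z^i$ be the copy of $\rho$ that (F1) assembles from the $z_G^i$.

These copies are disjoint. Points from the same group come from disjoint members of $M$, and points from different groups are distinct by (F1). By (F2), for each leg $a$ all the points $Z^i(a)$ lie in one cell.

Apply Lemma 2.7. If legs $a<a'$ are in the same column of the resulting scheme, then $Z_1(a')$ or $Z_2(a')$ lies between $Z_1(a)$ and $Z_2(a)$. So legs in the same column lie in the same strip.

By the definition of $c$, the blow-up contains a copy of some $\rho'\in\mathcal F$ of width at most $c$. Write its $e$-th entry as $(t(e),a(e))$. For each layer $t$ and old group $G$, consider the set

$$\{e:\ t(e)=t,\ a(e)\in G\}.$$

Give it the injection $e\mapsto\phi_G(a(e))$ and the family $\{z_G^i:Z^i\in\mathcal Z_t\}$. Split it into its connected components at level $s$, each inheriting the injection and the family. These components are the groups of the new frame, whose pattern is $\rho'$.

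Each new group is connected. It lies in one layer, so it meets at most $c$ columns and hence at most $c$ strips. Property (F2), the density bound, and the claim about strips are immediate.

For (F1), it suffices to check each pair $e,e'$. If $t(e)\ne t(e')$, the two chosen points compare correctly by Lemma 2.7. If $t(e)=t(e')$, they must compare as the legs $a(e),a(e')$ of $\rho$. There are three cases.

- The legs $a(e),a(e')$ are in different old groups. Then the old (F1) applies.
- The indices $e,e'$ are in the same new group. Then both points belong to one $Z^i$.
- The indices are in different components of the same set. Then their cells differ in both strip and row, so the points compare as they do in every $Z^i$. ∎

### 2.3 Proof of Lemma 2.6

Write $s=s_j$, $s'=s_{j+1}\le s^*$, $R=R_j$ and $p=p_j$. Fix a tight frame witnessing that $A_j$ is good. The *footprint* of $z\in M_G$ is the tuple of level-$s'$ cells containing its legs $\phi_G(G)$. Call a footprint *heavy* if it is shared by at least $\delta_jw_{s'}/(2\Delta^k)$ members of $M_G$.

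It suffices that $A_{j+1}$ contain the strips of a heavy footprint for every group. Indeed, restricting each $M_G$ to that footprint gives a frame at level $s'$ of density at least $C_1\delta_{j+1}$. Since $w_{s'}\ge K\ge1/\delta_{j+1}$, Proposition 2.4 then shows that $A_{j+1}$ is good.

If $s'$ is a breakpoint, then $R=2$ and each group has at most $4^k\le\Delta^k$ footprints. One of them is heavy, and $A_{j+1}$ contains all children, so we are done. Otherwise the sharing relations at levels $s$ and $s'$ agree. The legs of a group $G$ are then connected at level $s'$ and occupy $d_G\le c$ strips.

**There are many heavy footprints.** Reveal a footprint along a spanning tree of the legs. The first leg has $R$ possible strips, and then at most $\Delta$ possible cells. Each later leg shares a strip or a row with an earlier one. A shared row is mixed, so by Lemma 2.2 this leg has at most $\Delta$ possible cells. Hence there are at most $R\Delta^k$ footprints, and at least $\delta_jw_s/2$ members of $M_G$ have heavy ones.

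Take a maximal collection $\mathcal H_G$ of heavy footprints with pairwise disjoint sets of strips. These strips contain at most $k|\mathcal H_G|w_{s'}$ points, and they meet every copy with a heavy footprint. The copies are disjoint, so

$$|\mathcal H_G|\ge\delta_jR/(2k).$$

**Heavy footprints are connected in the link graph.** Each cell of a heavy footprint has at least $\delta_{j+1}w_{s'}$ points, so it receives no sample with probability at most $e^{-\delta_{j+1}K}$. A mixed row receives at most $2K$ samples in expectation. By the Chernoff bound, it receives more than $12K$ with probability at most $2^{-12K}$.

There are at most $n$ nonempty cells and at most $n$ rows. So with probability at least $9/10$ none of these events occurs, and we condition on such a sample. The samples in a row are consecutive in the sorted order. Hence two legs of a heavy footprint that share a row lie in equal or linked strips. The strips of every heavy footprint therefore form a connected set of size $d_G$.

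**There are few other connected sets.** The link graph has at most $k'R$ vertices and maximum degree at most $24K^2$. For each $d\le c$, it therefore has at most $\Gamma R$ connected sets of size $d$, where

$$\Gamma=k'(24kK^2)^k=K^{O(1)}.$$

The marks are independent of the link graph. By Markov's inequality, with probability at least $9/10$ there are at most $10k\Gamma Rp^d$ fully marked connected sets of size $d$, for all $d\le c$ simultaneously.

**The picks succeed.** The number of fully marked members of $\mathcal H_G$ is binomial, with mean at least $\delta_jRp^{d_G}/(2k)$. If $p=1$ it equals its mean. If $p<1$, then $Rp^{d_G}\ge Rp^c=K^c$, so the mean is at least $\delta_jK/(2k)\ge C_2/(2k)$. By the Chernoff bound, with probability at least $9/10$ this number is at least half its mean for every group.

When both events concerning the marks hold, a given pick equals the strip set of a member of $\mathcal H_G$ with probability at least

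$$\frac1c\cdot\frac{\delta_jRp^{d_G}/(4k)}{10k\Gamma Rp^{d_G}}\ \ge\ \frac{\delta_j}{40k^3\Gamma}\ \ge\ K^{-O(1)}.$$

There are at most $k$ groups and $k$ independent picks. Assigning a different pick to each group completes the proof. ∎

### 2.4 Applications: A Strict Hierarchy for Every Non-Monotone Pattern

Write $c(\pi)$ for $c(\{\pi\})$.

**Lemma 2.8.** *If $\pi$ has length $\ell\ge2$, then $\max_a|\pi(a+1)-\pi(a)|\le c(\pi)\le\ell-1$.*

*Proof.* In our language, a *unique signed partition* of [BC18] is a scheme with one band whose blow-up has no copies of $\pi$ other than its layers. Its width is its number of columns. It is proved in [BC18, Section 3] that every $\pi$ has a unique signed partition with at least $\max_a|\pi(a+1)-\pi(a)|$ columns. This gives the lower bound.

If a scheme has fewer than $\ell$ columns, a layer has width at most $\ell-1$. If it has $\ell$ columns, put the legs in distinct layers, ordered within each band as its sign requires. This is a copy of width 1. ∎

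A non-monotone pattern has two adjacent entries that differ by at least 2, and so has $c(\pi)\ge2$. Theorem 1.3 now gives the following.

**Corollary 2.9.** *Fix a non-monotone pattern $\pi$, a sufficiently small $\epsilon>0$, and $r\ge1$.*

1. *Some one-sided $(r+1)$-round tester for $\pi$-freeness makes fewer queries, by a factor $n^{\Omega(1/r^2)}$, than every two-sided $r$-round tester.*
2. *If $\pi$ has length $\ell$ and the values $1$ and $\ell$ are adjacent in $\pi$, the $r$-round complexity is $n^{(\ell-2)/((\ell-1)r)\pm o(1)}$.*
3. *For $\pi=(1,3,2)$, the $r$-round complexity is between $\Omega(n^{1/(2r)}/r)$ and $n^{1/(2r)+o(1)}$.*

## 3 Query Complexity Lower Bound

Assume $c\ge2$. Fix $\pi\in\mathcal F$, of length $\ell$, and a scheme for it of width $c$. Let $b\ge c$ be its number of columns. Both lower bounds will follow from one statement.

**Proposition 3.1.** *There is $\epsilon_0>0$, depending only on $\mathcal F$, with the following property. Let $2\le d\le c$, and let $r,D,x$ be positive integers such that*

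$$r(x+d-2)\le(d-1)D\qquad\text{and}\qquad B:=\lfloor(n/\ell)^{1/D}\rfloor\ge2D.$$

*Then every $r$-round $\epsilon_0$-tester with $q$ queries satisfies*

$$10r\,(x+1)^d(q+1)^d>\big(B/(2dD)\big)^x.\tag{1}$$

### 3.1 A Gadget with Uninformative Small Views

We use a standard moment-matching argument.

**Lemma 3.2.** *There are distributions $\mu,\nu$ on subsets $S\subseteq[b]$, and $\eta>0$ depending only on $b$ and $d$, such that:*

- *$|S|<d$ always under $\mu$;*
- *$\nu([b])=\eta$;*
- *for every $U$ with $|U|<d$, the set $S\cap U$ has the same law under $\mu$ and $\nu$.*

*Proof.* Let $\mu$ be uniform on the sets of size less than $d$. The matrix $(\mathbf 1[U\subseteq S])$, indexed by these sets, is unitriangular. So there are reals $\lambda_S$ with $\sum_S\lambda_S\mathbf 1[U\subseteq S]=1$ for all $|U|<d$.

Obtain $\nu$ from $\mu$ by placing mass $\eta$ on $[b]$ and subtracting $\eta\lambda_S$ from the mass of each $S$ with $|S|<d$. The case $U=\emptyset$ shows that the total mass is 1, and all masses are nonnegative for small $\eta$. The probabilities $\Pr[U\subseteq S]$ agree under $\mu$ and $\nu$ for all $|U|<d$. Inclusion–exclusion gives the last claim. ∎

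### 3.2 Lower Bound Construction

Put $g=\lfloor B/(2D)\rfloor$. Consider the tree of depth $D$ whose nodes are strings over $\{0,\dots,B+g-1\}$. For each column $j$ and internal node $v$, draw an independent uniform *shift* $\xi_j(v)\in\{0,\dots,g\}$. In column $j$, an *address* $u\in\{0,\dots,B-1\}^D$ leads to the leaf $t=t_j(u)$ defined by

$$t_i=u_i+\xi_j(t_1\cdots t_{i-1}),\qquad i=1,\dots,D.$$

The map $t_j$ is strictly increasing in the lexicographic order.

For each leaf $t$, draw an independent set $S_t$. We use $\mu$ in the YES case and $\nu$ in the NO case.

Take a fixed blow-up whose layers are the pairs $(t,i)$, with $t$ a leaf and $i\in\{0,\dots,b\}$, in lexicographic order. For each column $j$ and address $u$, with $t=t_j(u)$, keep the column-$j$ entries of layer $(t,0)$ if $j\in S_t$, and those of layer $(t,j)$ otherwise. The kept entries form a subsequence of length $\ell B^D\le n$. Repeat its last entry to obtain $f:[n]\to\mathbb R$.

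Since $t_j$ is increasing, each position of $f$ has a fixed column, address and leg. Its value is determined by these, the leaf $t$ reached, and the bit $\mathbf 1[j\in S_t]$.

**Lemma 3.3.** *In the YES case $f$ is $\mathcal F$-free. In the NO case it is $\eta/(10\ell)$-far with probability $1-o(1)$.*

*Proof.* In the YES case, each layer contributes entries from fewer than $d\le c$ columns. Every forbidden copy in the blow-up has width at least $c$, so none is kept.

At a node reached by all columns, at least $B-g$ children are reached by all columns. Since $B\ge2D$, the number of leaves reached by all columns is at least

$$(B-g)^D\ge B^D/2\ge n/(4\ell).$$

In the NO case, each such leaf has $S_t=[b]$ independently with probability $\eta$, and then the whole layer $(t,0)$ is kept. With probability $1-o(1)$, this yields more than $\eta n/(10\ell)$ disjoint copies. ∎

We let $\epsilon_0$ be the minimum of $\eta/(10\ell)$ over the choices of $d$.

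### 3.3 The Overlap of Query Paths

Fix the random coins of the tester. We answer a query in column $j$ with its entire root-to-leaf path, the shifts $\xi_j$ along this path, and the bit $\mathbf 1[j\in S_t]$. This can only help the tester.

The *overlap* of a collection of paths from the root is their total number of edges minus the number of edges in their union. Extending a path never decreases it. Let $\Phi_i$ be the largest overlap of at most $d$ queries that lie in distinct columns and were made in the first $i$ rounds. If some leaf is reached in $d$ columns, then $\Phi_r\ge(d-1)D$.

**Lemma 3.4.** *If (1) fails, then in both the YES and the NO case, $\Phi_r<(d-1)D$ with probability at least $9/10$.*

*Proof.* Condition on the transcript of the first $i-1$ rounds. This determines the queries of round $i$, and the unrevealed shifts remain independent and uniform. Fix at most $d$ queries in distinct columns, all from the first $i$ rounds.

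The *known prefix* of a query is the part of its path that ends at the first node whose shift in that column is unrevealed, or at the leaf if there is no such node. It is determined by the transcript. For $i=1$ all known prefixes are empty.

For $i>1$, delete the last edge of every nonempty known prefix. What remains is a prefix of an earlier path in the same column, so the shortened prefixes have overlap at most $\Phi_{i-1}$. Now restore the deleted edges, deepest first. The first lies on none of the shortened prefixes, and each other edge adds at most 1. Hence the known prefixes have overlap at most $\Phi_{i-1}+d-1$.

Next expose the rest of the paths, one query at a time. Let $X_e$ count the newly exposed edges of the $e$-th query that already lie in the union of the known prefixes and the previously exposed paths. The overlap of the full paths is that of the prefixes plus $\sum_eX_e$.

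The union is a subtree containing the root, so the edges counted by $X_e$ form an initial segment of the newly exposed part. At each node of this part the shift is fresh, because the queries lie in distinct columns. The next edge is thus uniform among $g+1$ possibilities, of which at most $d$ lie in the union. With $\theta=2dD/B\ge d/(g+1)$, we get

$$\Pr[X_e\ge x_e\mid\text{earlier exposures}]\le\theta^{x_e}.$$

Summing over the ways to write $x$ as a sum of the $x_e$ gives

$$\Pr\Big[\sum_eX_e\ge x\Big]\le(x+1)^d\theta^x.$$

Take a union bound over the $r$ rounds and the at most $(q+1)^d$ collections of queries in each. Since (1) fails, with probability at least $9/10$ we have $\Phi_1\le x-1$ and $\Phi_i\le\Phi_{i-1}+x+d-2$ for all $i>1$. Then

$$\Phi_r\le r(x+d-2)-(d-1)<(d-1)D.\qquad∎$$

*Proof of Proposition 3.1.* Suppose (1) fails. Consider a transcript in which no leaf is reached in $d$ columns. Its probability is the probability of the revealed shifts, times a product over leaves of marginals of $S_t$ on fewer than $d$ columns. By Lemma 3.2, it is the same in the YES and NO cases.

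By Lemma 3.4, such transcripts have total probability at least $9/10$. So the two acceptance probabilities differ by at most $1/10$, also after averaging over the tester's coins. By Lemma 3.3, a valid tester makes them differ by at least $1/3-o(1)$. This is a contradiction. ∎

*Proof of the Lower Bound in Theorem 1.3.* Every tester makes at least one query, so we may ignore ranges of $r$ in which a claimed bound is at most 1.

For the second bound, take $d=2$, $x=1$ and $D=r$. If $B<2r$, then $n^{1/r}\le2\ell r$ and the bound is trivial. Otherwise (1) gives $q+1>\sqrt B/(13r)$, and so $q=\Omega(n^{1/(2r)}/r)$.

For the first bound, take

$$d=c,\qquad D=\lceil\sqrt{\log n}\,\rceil,\qquad x=\lfloor(c-1)D/r\rfloor-c+2.$$

Then $2D\le B\le2^{\sqrt{\log n}}$. If $r>D$, then $n^{1/r}\le2^{\sqrt{\log n}}$ and the bound is trivial. Otherwise $x\ge1$, Proposition 3.1 applies, and

$$(1-1/c)D/r-1\le x/c\le D.$$

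Since $B^D\ge n/(2\ell)$, inequality (1) gives

$$q+1\ \ge\ \frac{(n/(2\ell))^{(1-1/c)/r}}{10r\,(x+1)\,B\,(2cD)^D}\ \ge\ n^{(1-1/c)/r}\,(\log n)^{-O(\sqrt{\log n})}.\qquad∎$$

## 4 Conclusions and Open Problems

We determined the exponent of the $r$-round query complexity for every finite family of forbidden order patterns. One integer governs the entire tradeoff, and two-sided error does not change the exponent.

Our tester loses a factor at each of roughly $\log^{1/3}n$ steps, and these losses account for most of the gap between our bounds.

**Question 4.1.** For fixed $r$ and $\epsilon$, is the $r$-round complexity within a polylogarithmic factor of $n^{(1-1/c)/r}$?

The parameter $c(\pi)$ can be found by enumerating schemes, but this takes time exponential in the length of $\pi$, or worse.

**Question 4.2.** Can $c(\pi)$ be computed in time polynomial in the length of $\pi$?

## References

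[BC18] O. Ben-Eliezer and C. L. Canonne. Improved bounds for testing forbidden order patterns. SODA 2018. arXiv:1710.10660.

[BCLW19] O. Ben-Eliezer, C. L. Canonne, S. Letzter and E. Waingarten. Finding monotone patterns in sublinear time. FOCS 2019. arXiv:1910.01749.

[BLW22] O. Ben-Eliezer, S. Letzter and E. Waingarten. Finding monotone patterns in sublinear time, adaptively. ICALP 2022. arXiv:1911.01169.

[BV98] I. Bárány and P. Valtr. A positive fraction Erdős–Szekeres theorem. *Discrete & Computational Geometry* 19, 1998.

[CG17] C. L. Canonne and T. Gur. An adaptivity hierarchy theorem for property testing. CCC 2017.

[CMV26] H. Chandramouleeswaran, G. Mishra and N. Varma. Testing permutation pattern properties on arrays with few distinct values. arXiv:2612.11639, 2026.

[DKL23] I. Diakonikolas, D. M. Kane and S. Liu. Testing closeness of multivariate distributions via Ramsey theory. arXiv:2311.13154, 2023.

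[MT04] A. Marcus and G. Tardos. Excluded permutation matrices and the Stanley–Wilf conjecture. *Journal of Combinatorial Theory, Series A* 107, 2004.

[NRRS19] I. Newman, Y. Rabinovich, D. Rajendraprasad and C. Sohler. Testing for forbidden order patterns in an array. *Random Structures & Algorithms* 55, 2019.

[NV24] I. Newman and N. Varma. Strongly sublinear algorithms for testing pattern freeness. *TheoretiCS* 3, 2024. arXiv:2106.04856.

[SZ21] A. Suk and J. Zeng. A positive fraction Erdős–Szekeres theorem and its applications. arXiv:2112.01750, 2021.
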